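\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Def]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inc}{\parallel}

\title{A short proof of the monotonicity equivalence theorem\\ for continuous-time Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai Pra, Louis and Minelli found by computer the partially ordered sets with at most six points on which stochastic monotonicity of a continuous-time Markov chain does not imply realizable monotonicity. They also showed that every minimal example but one causes the same failure in all posets containing it. We give a short proof of these results by hand. The same argument yields Machida's classification of finite posets of any size. The only outside result used is Strassen's theorem.
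\end{abstract}

\centerline{\textbf{Keywords}}
\noindent Markov chains, coupling, posets, stochastic monotonicity, realizable monotonicity, flows

\medskip
\noindent\textbf{2020 MSC:} Primary 60J27; Secondary 60E15, 06A07

\section{Introduction}\label{int}

Coupling from the past \cite{PW} is most effective when the chains started from all states can be run together without breaking a partial order. What one can easily check from the jump rates is only that they can be run in this way two at a time. Let $S$ be a finite partially ordered set (\emph{poset}) and let $L$ be the generator of a continuous-time Markov chain on $S$. The two properties are the following.

\begin{Def}
The generator $L$ is \emph{stochastically monotone}, or simply \emph{monotone}, if for all $x\le y$ there is a Markov chain $(X_t,Y_t)$ started at $(x,y)$ such that both components are Markov chains with generator $L$ and $X_t\le Y_t$ for all $t$.
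\end{Def}

\begin{Def}
The generator $L$ is \emph{realizably monotone} if there is a Markov chain $(\xi_t)$ on the set $\mathcal M$ of increasing maps $S\to S$ such that $\xi_0=\Id$ and each $(\xi_t(x))$ is a Markov chain with generator $L$.
\end{Def}

We say that \emph{equivalence holds} on $S$ if every monotone generator on $S$ is realizably monotone. Neither definition is affected by passing to the \emph{dual} poset, in which the order is reversed.

We need some vocabulary. An \emph{edge} $xy$ is a pair in which $y$ covers $x$, directed from $x$ to $y$. Directions are ignored when we speak of cycles, and $S$ is \emph{acyclic} if it has none. A point is a \emph{merge} if it has at least two lower covers, and a \emph{fork} if it has at least two upper covers. We write $x\inc y$ for incomparable points. The word \emph{contains} always refers to induced sub-posets. A \emph{diamond} is a sub-poset $a<\{b,c\}<d$ with $b\inc c$; its \emph{middle points} are $b$ and $c$. A \emph{bowtie} is a sub-poset $\{p,q\}<\{r,s\}$ with $p\inc q$ and $r\inc s$. A \emph{square} is a bowtie whose four relations are edges of $S$. The \emph{$k$-crown} is the poset $x_1<y_1>x_2<\dots>x_k<y_k>x_1$.

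In discrete time, Fill and Machida \cite[Theorem 4.3]{FM} proved that the two notions agree exactly on acyclic posets. Dai Pra, Louis and Minelli \cite{DLM} discovered that continuous time behaves differently. Their result involves the posets of Table~\ref{tab}. We call \emph{forbidden} the posets $S_1,\dots,S_8$, the $k$-crowns with $k\ge3$, and their duals.

\begin{table}[h]
\centering
\begin{tabular}{|c|l||c|l|}
\hline
$S_1$ & $a'<a<\{b,c\}<d$ & $S_4$ & $p<t<r$, \ $q<r$, \ $\{p,q\}<s$\\
$S_2$ & $a<\{b,c,p\}<d$ & $S_5$ & $\{a,a'\}<\{b,c\}<d$\\
$S_3$ & $a<b<p<d$, \ $a<c<d$ & $S_6$ & $a<\{b,c\}<d$, \ $a<\{c,p\}<t$\\
\hline
\end{tabular}
\caption{\label{tab}Generating relations of $S_1,\dots,S_6$. The posets $S_7$ (the $3$-crown), $S_8$ and $S_9$ are obtained from $\{x_1,x_2,x_3\}<\{y_1,y_2,y_3\}$ by deleting three, two and one of the relations $x_i<y_i$, respectively.}
\end{table}

\begin{theorem}[{\cite[Sections 3 and 4]{DLM}}]\label{main}
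\leavevmode
\begin{enumerate}[i)]
\item Equivalence fails on every poset that contains a forbidden poset.
\item If $\sharp S\le6$, equivalence fails on $S$ if and only if $S$ contains a forbidden poset or is $S_9$.
\end{enumerate}
In particular, equivalence holds on the diamond and on the bowtie.
\end{theorem}

In \cite{DLM}, part ii) comes from an exact machine computation with polyhedral cones, and part i) from extending generators case by case. A conjecture made there about larger posets was proved by Machida \cite{Ma}, who classified all connected posets. We state his theorem in terms of merges and forks, and without assuming connectedness.

\begin{theorem}\label{class}
Equivalence holds on $S$ if and only if $S$ is of one of three types.
\begin{enumerate}[i)]
\item \emph{Acyclic type:} $S$ is acyclic.
\item \emph{Bipartite type:} $S=\hat S\setminus\{m\}$, where $\hat S$ is acyclic, and the point $m$ is both a merge and a fork of $\hat S$ and lies on every directed path of $\hat S$ from a merge to a fork. One-point paths are included.
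\item \emph{Diamond type:} $S$ has exactly one cycle, which is a diamond $a<\{b,c\}<d$. Neither $b$ nor $c$ is both a merge and a fork. Among the points other than $b$ and $c$, every merge is maximal and every fork is minimal.
\end{enumerate}
\end{theorem}

The last two types are called Y-glued bipartite posets and W-glued diamonds in \cite{Ma}. The proof given there is free of computation, but it builds on Theorem~\ref{main}~i). It also uses the discrete-time theorem, an interpolation theorem and the theory of acyclic extensions from \cite{FM}, and it treats diamonds by a modified recursive inverse transform.

Our aim is to prove both theorems at once with none of these inputs. The main simplification is that we never build a whole coupling on a poset with a cycle. It suffices to find \emph{one} increasing map that can be subtracted from the generator, and for diamond type such a map is read off from flows along the edges. Bipartite type is reduced to acyclic type by an explicit formula. In the other direction, a parity argument locates all cycles, and three lemmas supply all counterexamples.

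Several ingredients are borrowed. The description of stochastic order by flows can be found in Gabrielli and Minelli \cite{GM}. Subtracting one map at a time imitates the usual proof of the Birkhoff--von Neumann theorem. The idea of inserting the point $m$ appears in \cite{FM,DLM,Ma}. The generators of Section~\ref{fail} are those of these three papers or close variants, as indicated there.

Section~\ref{pre} sets up the subtraction procedure, and Section~\ref{hold} applies it to the three types. Section~\ref{fail} gives the counterexamples. Section~\ref{rest} shows that they cover all other posets.

\section{Preliminaries}\label{pre}

\subsection{Monotone and realizably monotone generators}

For probabilities on $S$, write $\mu\preccurlyeq\nu$ if $\mu(U)\le\nu(U)$ for every up-set $U$. Strassen's theorem \cite{St,KKO} says that $\mu\preccurlyeq\nu$ if and only if there are random variables $X\le Y$ with laws $\mu$ and $\nu$. We denote by $P_x$ the row $x$ of a transition matrix $P$, and call $P$ \emph{monotone} if $x\le y$ implies $P_x\preccurlyeq P_y$. For $f\in\mathcal M$, let $I_f$ be the matrix with rows $\delta_{f(x)}$. The next statement is standard (see \cite[Section 2]{DLM}).

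\begin{prop}\label{gen}
A generator $L$ is monotone if and only if $I+\epsilon L$ is a monotone transition matrix for all small $\epsilon>0$. It is realizably monotone if and only if
\begin{equation}\label{rep}
L=\sum_{f\in\mathcal M}\Lambda_f\,(I_f-I)\qquad\text{for some }\Lambda_f\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be the set of monotone transition matrices in the first case, and the convex hull of the $I_f$ in the second. It is a polytope containing $I$, so the cone generated by $K-I$ is closed. The coupling in the relevant definition gives $e^{tL}\in K$. Hence $L=\lim_{t\to0}(e^{tL}-I)/t$ lies in that cone, which proves necessity.

Conversely, if $P=I+\epsilon L$ is monotone, move the pair $(x,y)$ by an ordered coupling of $P_x$ and $P_y$ at the times of a Poisson process of rate $1/\epsilon$. If (\ref{rep}) holds, apply each $f$ at the times of an independent Poisson process of rate $\Lambda_f$.
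\end{proof}

\subsection{Flows}

A \emph{flow} is a real function $\psi$ on the edges. Put $\partial\psi=\sum_{uv}\psi(uv)(\delta_v-\delta_u)$, so that $\partial\psi(z)$ is the flow entering $z$ minus the flow leaving $z$. Then
\begin{equation}\label{flow}
\mu\preccurlyeq\nu\iff \nu-\mu=\partial\psi\ \text{ for some }\psi\ge0 .
\end{equation}
Indeed, an ordered coupling gives $\psi$ by sending each mass along a directed path. Conversely, $\partial\psi(U)\ge0$ when $\psi\ge0$ and $U$ is an up-set.

A \emph{bridge} is an edge $e=uv$ that lies on no cycle. Let $U_e$ be the connected component of $v$ after $e$ is deleted. It is an up-set, and
\begin{equation}\label{bridge}
\nu-\mu=\partial\psi\ \Longrightarrow\ \psi(e)=\nu(U_e)-\mu(U_e).
\end{equation}

\subsection{Subtracting one map}

A \emph{lazy system} consists of a transition matrix $P$ and, for each edge $xy$, a flow $\psi_{xy}\ge0$ with $\partial\psi_{xy}=P_y-P_x$. We require that $P_x(x)>0$ for every point $x$ and $\psi_{xy}(xy)>0$ for every edge $xy$.

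A map $f$ is \emph{admissible} if $P_x(f(x))>0$ for all $x$ and if, for each edge $xy$, there is a directed path from $f(x)$ to $f(y)$ on whose edges $\psi_{xy}$ is positive. The path may have no edges. Admissible maps are increasing, and the identity is admissible.

\begin{lemma}\label{peel}
If every lazy system on $S$ with $P\ne I$ has an admissible map $f\ne\Id$, then equivalence holds on $S$.
\end{lemma}

\begin{proof}
Let $L$ be monotone. Choose flows for a monotone matrix $I+2\epsilon L$ by (\ref{flow}), and average them with the flows $\one_{xy}$ of the matrix $I$. This gives a lazy system with $P=I+\epsilon L$.

If $P\neq I$, take an admissible $f\ne\Id$, and let $\gamma_{xy}$ be the indicators of its paths. Replace
\[
P\ \text{ by }\ P-\tau(I_f-I),\qquad \psi_{xy}\ \text{ by }\ \psi_{xy}-\tau(\gamma_{xy}-\one_{xy}),
\]
with the largest $\tau$ that leaves all entries nonnegative. We have $\tau>0$ by admissibility, and $\tau<\infty$ because $f\ne\Id$. The entries $P_x(x)$ and $\psi_{xy}(xy)$ do not decrease, and the others do not increase. So we get a lazy system with fewer positive entries. After finitely many steps $P=I$, and the subtracted terms give (\ref{rep}).
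\end{proof}

\begin{remark}\label{extend}
An admissible value at one end of an edge $xy$ can always be matched at the other end. Given $u$ with $P_x(u)>0$, follow edges with $\psi_{xy}>0$ upward from $u$ as far as possible, reaching a point $v$. No flow leaves $v$, and either $v=u$ or some flow enters $v$. Hence $P_y(v)>0$. Going downward matches a value at $y$ in the same way.
\end{remark}

\section{Monotonicity equivalence for the three types}\label{hold}

\begin{prop}\label{acyclic}
Equivalence holds on acyclic posets.
\end{prop}

\begin{proof}
Given a lazy system with $P\ne I$, choose $u\ne x$ with $P_x(u)>0$ and set $f(x)=u$. Extend $f$ edge by edge over the tree containing $x$, using Remark~\ref{extend}, and by the identity elsewhere. Lemma~\ref{peel} applies.
\end{proof}

\begin{prop}\label{bip}
Equivalence holds on posets of bipartite type.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the sets of lower and upper covers of $m$ in $\hat S$. Let $P=I+\epsilon L$ be monotone on $S$, and regard its rows as measures on $\hat S$. It is enough to find, for small $\epsilon$, a probability $\mu$ on $\hat S$ with
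\begin{equation}\label{between}
P_a\preccurlyeq\mu\preccurlyeq P_b\qquad(a\in A,\ b\in B).
\end{equation}
Indeed, adding the row $P_m=\mu$ then gives a monotone matrix $\hat P$ on $\hat S$, and $\hat P-I$ has a representation (\ref{rep}) by Proposition~\ref{acyclic}. No point of $S$ jumps to $m$. So the maps that occur send $S$ into $S$, and their restrictions represent $\epsilon L$.

Put $G_x(e)=P_x(U_e)$ for each edge $e$ of $\hat S$. By (\ref{flow}) and (\ref{bridge}), $G_a\le G_b$ and $P_b-P_a=\partial(G_b-G_a)$ for $a\in A$, $b\in B$. Call a point \emph{late} if it can be reached from a merge by a directed path avoiding $m$. Define
\[
g(e)=\begin{cases}\max_{a\in A}G_a(e)&\text{if $e$ starts at a late point,}\\ \min_{b\in B}G_b(e)&\text{otherwise,}\end{cases}
\qquad \mu=P_x+\partial(g-G_x).
\]
The signed measure $\mu$ has total mass one and does not depend on the choice of $x\in A\cup B$. Since $G_a\le g\le G_b$, (\ref{between}) follows once we know that $\mu\ge0$.

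A late point $z$ is not a fork, so at most one edge leaves it. Choose $a\in A$ with $G_a=g$ on that edge, if there is one. The nonnegative flow $g-G_a$ does not leave $z$, so $\mu(z)\ge P_a(z)\ge 0$.

A point $z\ne m$ that is not late is not a merge. So at most one edge enters it, and that edge does not start at a late point. Choose $b\in B$ with $G_b=g$ on that edge, if there is one. The nonnegative flow $G_b-g$ does not enter $z$, so $\mu(z)\ge P_b(z)\ge0$.

Finally, let $\epsilon\to0$, so that $G_x(e)\to\one_{U_e}(x)$. As $A$ and $B$ each have at least two points, both the maximum and the minimum tend to $\one_{U_e}(m)$. Hence $g-G_a\to\one_{am}$ and $\mu\to\delta_m$. Thus $\mu(m)>0$ for small $\epsilon$.
\end{proof}

\begin{prop}\label{dia}
Equivalence holds on posets of diamond type.
\end{prop}

\begin{proof}
Let $D=\{a,b,c,d\}$ be the diamond; note that $a$ is minimal and $d$ is maximal. Take a lazy system with $P\ne I$. If $P_x=\delta_x$ for all $x\in D$, construct $f$ as in Proposition~\ref{acyclic}, ignoring one edge of $D$. This map fixes $D$, so it is admissible on the ignored edge too.

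Assume now that $P_x\neq\delta_x$ for some $x\in D$. By Remark~\ref{extend}, it suffices to find $f:D\to S$ that is admissible on the four points and four edges of $D$ and is not the identity. Below, $x$ and $y$ range over $D$.

\medskip
\emph{Case I: $P_a(U_e)=P_d(U_e)$ for every bridge $e$.} By (\ref{bridge}), the four flows vanish on all bridges. So $P_x(u)$ does not depend on $x$ when $u\notin D$. If some point is charged by all four measures $P_x$, the constant map to that point is admissible. Otherwise these measures live on $D$, and $P_a(d)=P_d(a)=0$ because $P_x(d)$ increases and $P_x(a)$ decreases with $x$.

The equalities $P_b=\delta_b$ and $P_c=\delta_c$ would force $P_a=\delta_a$ and $P_d=\delta_d$. So, say, $P_c\ne\delta_c$. Choose $f(c)\ne c$ charged by $P_c$, and match it with values $f(a)$ and $f(d)$ by Remark~\ref{extend}. If $f(a)=c$, change it to $a$; if $f(d)=c$, change it to $d$. This is allowed since $\psi_{ac}(ac)>0$ and $\psi_{cd}(cd)>0$. Now $f(a)\in\{a,b\}$ and $f(d)\in\{b,d\}$, so $f(b)=b$ completes an admissible map.

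\medskip
\emph{Case II: $P_a(U_e)<P_d(U_e)$ for some bridge $e$.} Extend $e$ to a maximal directed path $z_0,\dots,z_n$ whose inner points have exactly one lower and one upper cover. All its edges are bridges. By the definition of diamond type, $z_0$ is minimal or in $\{b,c\}$, and $z_n$ is maximal or in $\{b,c\}$. They are not both in $\{b,c\}$, since $b\inc c$. By duality and symmetry, we may assume that $z_n$ is maximal and that $z_0$ is minimal or equal to $b$.

Put $G_j(x)=P_x(U_{z_{j-1}z_j})$ for $1\le j\le n$. This increases with $x$, and $G_j(x)-G_{j+1}(x)=P_x(z_j)$ for $j<n$. Set
\[
k(x)=\sharp\{j:\ G_j(x)>P_a(U_e)\},\qquad f(x)=z_{k(x)} .
\]
Then $k(a)<n$ and $k(d)>0$. By (\ref{bridge}), $\psi_{xy}$ is positive along the path from $f(x)$ to $f(y)$ for each edge $xy$ of $D$.

It remains to check that $P_x(f(x))>0$. For $0<k(x)<n$ this follows from $G_{k(x)}(x)>G_{k(x)+1}(x)$. If $k(x)=n$, then $G_n(x)>G_n(a)$. So a nonnegative flow from $P_a$ to $P_x$ enters the maximal point $z_n$, and $P_x(z_n)>0$. Likewise, if $k(x)=0$ and $z_0$ is minimal, a nonnegative flow from $P_x$ to $P_d$ leaves $z_0$, and $P_x(z_0)>0$.

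If $z_0=b$, then $b$ is a fork, so $a$ is its only lower cover. Since $P_b(b)>0$ and $k(d)>0$, only $f(c)$ and $f(a)$ may need correction.
\begin{itemize}
\item Suppose $f(c)=b$ and $P_c(b)=0$. The flow $\psi_{cd}$ leaves $b$, so it enters $b$ from the minimal point $a$. Hence $P_c(a)>0$, and we reset $f(c)=f(a)=a$.
\item Otherwise, suppose $f(a)=b$ and $P_a(b)=0$. Either $\psi_{ac}$ leaves $b$ or $P_c(b)>0$. So $\psi_{ac}$ enters $b$ from $a$, and we reset $f(a)=a$.
\end{itemize}
Since also $\psi_{ab}(ab)>0$, the corrected map is admissible. With or without correction, $f(D)$ is a chain, so $f$ is not the identity.
\end{proof}

\section{Counterexamples on posets of any size}\label{fail}

All our counterexamples have the same form. We attach to each $x\in S$ a list $Q_x$ of points, of a fixed length, such that for $x<y$ the entries of $Q_x$ can be matched with larger or equal entries of $Q_y$. By Proposition~\ref{gen}, the generator with rows $L_x=\sum_{u\in Q_x}(\delta_u-\delta_x)$ is monotone.

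Suppose that it has a representation (\ref{rep}), and consider only maps with $\Lambda_f>0$. Each of them sends $x$ to $x$ or to an entry of $Q_x$. If $u\ne x$ occurs exactly once in $Q_x$, call $x\to u$ a \emph{jump}. The maps with $f(x)=u$ then have total weight one. Therefore:
\begin{center}
\emph{if one jump implies another, the two are performed by exactly the same maps.}
\end{center}
We call such jumps \emph{equivalent}. In each proof below this leads to a contradiction.

The first generator is the one used for $S_4$, $S_7$, $S_8$ and crowns in \cite{DLM}.

\begin{lemma}\label{swap}
Let $u<v$, and let $x_1,\dots,x_n$, $n\ge3$, be points such that consecutive ones are comparable. Suppose that $u<x_1$ and $x_n<v$, and that there is no other comparability between an $x_i$ and $u$ or $v$. Then equivalence fails.
\end{lemma}

\begin{proof}
Let $Q_x=(x,u)$ if $u\not\le x$, let $Q_x=(u,v)$ if $u\le x\le v$, and let $Q_x=(x,v)$ otherwise. If $x<y$, then $y$ is in the same class as $x$ or in a later one, and the lists match.

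Each of $u,x_1,\dots,x_n,v$ has exactly one jump, to $u$ or to $v$. When $u\to v$, the point $x_1\inc v$ cannot stay in place. When $v\to u$, the point $x_n\inc u$ cannot stay. One of $x_i,x_{i+1}$ is incomparable with both $u$ and $v$, so it cannot stay when the other jumps. Hence $u\to v$ and $v\to u$ are equivalent, contrary to $f(u)\le f(v)$.
\end{proof}

The first lists in the next proof come from \cite[Example 1.1]{FM}. Both families occur, up to small changes, in \cite[Section 3.1]{Ma}.

\begin{lemma}\label{dtest}
Let $D$ be a diamond $a<\{b,c\}<d$ in $S$. Equivalence fails in each of the following situations.
\begin{enumerate}[i)]
\item There is a diamond $o<\{p,q\}<t$ with $p\ne b$ and $p\inc c$.
\item There are points $p\inc q$ with common upper bounds $r\not\le s$, and $a\not\le s$.
\item There are points $p\inc q$ with common upper bounds $r\not\le s$ such that $r\not\le d$, $q\not\le b$, and either $p\not\le c$ or $a\not\le q$.
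\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the least upper bound in $D$ of $\{y\in\{a,b,c\}:y\le x\}\cup\{a\}$. The map $\rho:S\to D$ is increasing and fixes $D$. So it suffices to give lists on $D$ and to put $Q_x=Q_{\rho(x)}$.

For i), take
\[
Q_a=(o,p),\quad Q_b=(o,t),\quad Q_c=(q,p),\quad Q_d=(t,p).
\]
As $p\inc c$, each of the jumps $a\to p$ and $d\to p$ implies $c\to p$. So some map has $f(a)=f(d)=p$. Then $f(b)=p$, whereas $f(b)\in\{b,o,t\}$.

For ii) and iii), take
\[
Q_a=(p,q),\quad Q_b=(p,r),\quad Q_c=(q,r),\quad Q_d=(s,r).
\]
In ii), no point of $D$ is $\le s$. A map performing $d\to s$ must therefore have $f(b)=p$ and $f(c)=q$. But none of $a,p,q$ is below both $p$ and $q$, so $f(a)$ has no possible value.

In iii), each of $b\to r$ and $c\to r$ implies $d\to r$, and $a\to q$ implies $b\to r$. So $a\to q$ is equivalent to $c\to r$. If $p\not\le c$, then $a\to p$ implies $c\to r$, so $a$ has two equivalent jumps. If $a\not\le q$, then $c\to q$ implies $a\to q$, so $c$ has two equivalent jumps. Both conclusions are absurd.
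\end{proof}

The four main lists of the last lemma are those of \cite[Lemma 2.2]{Ma}.

\begin{lemma}\label{btest}
Let $ab$ be an edge of a square. If some point $p$ of a bowtie satisfies $a\not\le p$ and $p\not\le b$, then equivalence fails.
\end{lemma}

\begin{proof}
Let the square be $\{a,a'\}<\{b,b'\}$. By duality we may assume that the bowtie is $\{p,q\}<\{r,s\}$. Take
\[
Q_a=(p,q,r),\quad Q_{a'}=(p,q,s),\quad Q_{b'}=(p,r,s),\quad Q_b=(q,r,s).
\]
Give the list $(r,r,s)$ to all other points above $a$ or $a'$, and the list $(p,p,q)$ to the remaining points. The former points form an up-set, because the relations of the square are edges. The latter form a down-set. So the lists match.

Neither $r$ nor $s$ is $\le b$. Hence $a\to r$ is equivalent to $b\to r$, and $a'\to s$ is equivalent to $b\to s$. Take a map performing $b'\to p$. Then $f(a)=p$ since $a\not\le p$, and $f(b)\in\{r,s\}$ since $p\not\le b$. The value $f(b)=r$ would give $f(a)=r$. So $f(b)=s$, and $f(a')=s\not\le p=f(b')$, a contradiction.
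\end{proof}

\begin{cor}\label{forb}
Equivalence fails on $S_9$ and on every poset containing a forbidden poset.
\end{cor}

\begin{proof}
We use the labels of Table~\ref{tab}.
\begin{itemize}
\item In the duals of $S_1$ and $S_5$, the points $b,c$ have two common upper bounds. Rename them $r$ and $d$ so that $r\not\le d$, and apply Lemma~\ref{dtest}~iii) with $(p,q,s)=(b,c,d)$.
\item In $S_2$, $S_3$ and $S_6$, both $\{b,c\}$ and $\{p,c\}$ are middle pairs of diamonds. Apply Lemma~\ref{dtest}~i).
\item For $S_4$, apply Lemma~\ref{swap} to $q<s$ and the sequence $r,t,p$. For a crown or $S_8$, apply it to an edge whose ends both have degree two, and to the rest of the cycle through all the points.
\item In $S_9$, let $x_1<y_1$ be the deleted relation. Apply Lemma~\ref{btest} to the edge $x_2y_1$ of $\{x_2,x_3\}<\{y_1,y_2\}$ and the point $x_1$ of $\{x_1,x_2\}<\{y_2,y_3\}$.\qedhere
\end{itemize}
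\end{proof}

\begin{remark}
In discrete time a point cannot stay in place unless its list allows it. The proofs of Lemmas~\ref{dtest}~i) and~\ref{btest} then work even when the two diamonds, or the two bowties, coincide. This recovers the known failure of discrete-time equivalence on the diamond and the bowtie.
\end{remark}

\section{From forbidden posets to the classification}\label{rest}

Throughout Subsections~\ref{cyc} and~\ref{left}, $S$ contains no forbidden poset.

\subsection{Diamonds and cycles}\label{cyc}

\begin{lemma}\label{shape}
Let $D$ be a diamond $a<\{b,c\}<d$ in $S$.
\begin{enumerate}[i)]
\item The only common lower bound of $b,c$ is $a$, and the only common upper bound is $d$. In particular $a$ is minimal and $d$ is maximal. The interval $[a,d]$ equals $D$.
\item Neither $b$ nor $c$ is both a merge and a fork.
\item $D$ shares at most one point with any square and with any other diamond.
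\end{enumerate}
\end{lemma}

\begin{proof}
i) A second bound gives $S_1$, $S_5$ or a dual of these. A fifth point of $[a,d]$ is therefore comparable with at most one of $b,c$, and gives $S_2$ or $S_3$.

ii) Let $x\ne a$ be a lower cover and $y\ne d$ an upper cover of $b$. By i), $x$ is incomparable with $a$ and $c$, and $y$ with $c$ and $d$. So $\{a,c,d,x,y\}$ is $S_4$.

iii) By i), a square cannot contain both $b$ and $c$. If it shares two points with $D$, it thus shares an edge, and up to duality and symmetry it is $\{a,x\}<\{b,y\}$ with $y\notin D$. By i), $\{a,c,d,x,y\}$ is again $S_4$.

By i), a point common to two diamonds is the bottom of both, the top of both, or a middle point of both. Moreover, a diamond is determined by its middle points, and also by its bottom and top. So two distinct diamonds with two common points share exactly one middle point and one end. By i) their union has no further relations, and it is $S_6$ or its dual.
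\end{proof}

\begin{lemma}\label{parity}
Every edge that lies on a cycle belongs to a diamond or to a square.
\end{lemma}

\begin{proof}
Let $uv$ lie on a cycle and in no diamond. By Lemma~\ref{shape}~i), every interval containing $u$ and $v$ is a chain. Consider the graph in which all comparable pairs of $S$ are joined. Mark the pair $x<y$ if $x\le u$ and $v\le y$, and call a cycle of this graph \emph{odd} if it has an odd number of marked pairs.

No triangle $x<y<z$ is odd. Indeed, if $(x,z)$ is unmarked, so are the other two pairs. If it is marked, then $[x,z]$ is a chain, so exactly one of $y\le u$ and $v\le y$ holds. On the other hand, $uv$ is the only marked edge of $S$, so odd cycles exist.

A shortest odd cycle has no chord, since a chord would split it into two shorter cycles, one of them odd. By transitivity it goes alternately up and down, so it is a crown or a bowtie. Crowns with $k\ge3$ are forbidden. So odd $4$-cycles exist, and all of them are bowties.

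Fix a strictly increasing function $h:S\to\mathbb R$. Choose an odd bowtie $\{p,q\}<\{r,s\}$ that minimizes $h(r)+h(s)-h(p)-h(q)$, and suppose that $p<t<r$. If $t<s$, we may replace $p$ by $t$; if $q<t$, we may replace $r$ by $t$. As triangles are not odd, the new cycle is odd, which contradicts minimality. Also $s\le t$ and $t\le q$ are impossible. So $t\inc q$ and $t\inc s$, and we have found $S_4$. Hence the bowtie is a square. Being odd, it contains the edge $uv$.
\end{proof}

\subsection{The remaining posets}\label{left}

\begin{prop}\label{last}
If $S$ is of none of the three types, then equivalence fails on $S$, and either $\sharp S\ge7$ or $S$ is $S_9$.
\end{prop}

\begin{proof}
In Cases I and II, $S$ contains a diamond $D$, labelled $a<\{b,c\}<d$.

\medskip
\emph{Case I: there is a second diamond.} Then $\sharp S\ge7$ by Lemma~\ref{shape}~iii). The second diamond has a middle point $p\notin D$. By Lemma~\ref{shape}~i), $p$ is not comparable with both $b$ and $c$. So Lemma~\ref{dtest}~i) applies, after exchanging $b$ and $c$ if needed.

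\medskip
\emph{Case II: $D$ is the only diamond.} If there is a square $\{p,q\}<\{r,s\}$, then $\sharp S\ge7$ by Lemma~\ref{shape}~iii). If there is none, $D$ is the only cycle by Lemma~\ref{parity}. Since $S$ is not of diamond type, Lemma~\ref{shape} then gives, up to duality, a merge $s\notin D$ that is not maximal. Let $p,q$ be lower covers and $r$ an upper cover of $s$. These three edges and those of $D$ make seven edges in a graph with one cycle, so again $\sharp S\ge7$.

In both situations, $p\inc q$ have common upper bounds $r\not\le s$. By Lemma~\ref{dtest}~ii) we may assume $a\le s$. For the square we may likewise assume $a\le r$, and we choose the names so that $r\notin D$. Since $[a,d]=D$, in both situations $r\not\le d$. The points $p,q$ are not both $\ge a$, for they would then be the middle points of a diamond and have two common upper bounds. Say $a\not\le q$. Then $q$ is not below both $b$ and $c$; say $q\not\le b$. Now Lemma~\ref{dtest}~iii) applies.

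\medskip
From now on $S$ contains no diamond. It has a cycle, hence a square by Lemma~\ref{parity}. Let $A$ and $B$ be the sets of all lower points and of all upper points of squares.

\medskip
\emph{Case III: some point of $B$ does not cover some point of $A$.} Suppose that equivalence holds. We claim that $p\le b$ for any two squares $\{a,a'\}<\{b,b'\}$ and $\{p,q\}<\{r,s\}$. If not, Lemma~\ref{btest} for the edge $ab$ gives $a<p$. For the edges $pr$ and $ps$, it gives $b\le r$ and $b\le s$. We have $a\not\le q$, since $a<\{p,q\}<r$ would be a diamond. So the lemma also gives $q\le b$. Thus $q\le b<r$, which forces $q=b>a$, a contradiction. This proves the claim. It follows that $p<b$, since $p=b$ would give $q\le p$.

Now choose the two squares so that $b$ does not cover $p$, and let $p<t<b$. We also have $a<b$, $a<r$ and $p<r$. Any further comparability among $p,t,b,a,r$ would put a point strictly between $a$ and $b$, or between $p$ and $r$. So these points form $S_4$, which is excluded. Hence equivalence fails.

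Suppose that $\sharp S\le6$, and again take two squares for which $b$ does not cover $p$. They share at least two points. They do not share an incomparable pair: if it were on the same level in both, $b$ would cover $p$, and otherwise there would be a diamond. So they share exactly one edge, which we may label $ar$, with $a=q$ and $r=b'$. Then $S$ consists of three points covered by $r$ and three points covering $a$. The only possible further relations are $p<b$ and $a'<s$, and the first would be a cover. So $S$ is $S_8$ or $S_9$, and $S_8$ is forbidden.

\medskip
\emph{Case IV: every point of $B$ covers every point of $A$.} By Lemma~\ref{parity}, all edges other than those from $A$ to $B$ are bridges. Replace the edges from $A$ to $B$ by a new point $m$ that covers $A$ and is covered by $B$. The result is an acyclic poset $\hat S$ with $S=\hat S\setminus\{m\}$. As $S$ is not of bipartite type, $\hat S$ has a directed path avoiding $m$ from a merge $z$ to a fork $z'$.

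Take two lower covers $p,q$ of $z$ and two upper covers $r,s$ of $z'$. At most one of the four corresponding edges contains $m$, which has degree at least four. So the forest $\hat S$ has at least seven edges and eight points, and $\sharp S\ge7$.

Directed paths in $\hat S$ are determined by their ends. We may therefore choose the names so that $m\not\le p$ and $r\not\le m$. For the same reason $p<m<r$ is impossible, since the path from $p$ to $r$ through $z$ and $z'$ avoids $m$. By duality assume $p\inc m$. As $\hat S$ is acyclic, $p$ is then above at most one point of $A$ and below at most one point of $B$. Choose $a\in A$ and $b\in B$ with $a\not\le p$ and $p\not\le b$. Replace $q$ by a point of $A$ if $q=m$, and $s$ by a point of $B$ if $s=m$. Then $\{p,q\}<\{r,s\}$ is a bowtie in $S$, and Lemma~\ref{btest} applies.
\end{proof}

\subsection{Proof of the theorems}

Equivalence holds for the three types by Section~\ref{hold}. It fails on every other poset, by Corollary~\ref{forb} if the poset contains a forbidden one, and by Proposition~\ref{last} if it does not. This proves Theorem~\ref{class}.

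Corollary~\ref{forb} gives Theorem~\ref{main}~i) and the ``if'' part of ii). Conversely, suppose that $\sharp S\le6$, that $S$ contains no forbidden poset, and that $S$ is not $S_9$. By Proposition~\ref{last}, $S$ is of one of the three types, so equivalence holds. \qed

\section{Conclusions}

The lists computed in \cite{DLM} and the classification of \cite{Ma} follow from one argument. Continuous time enters its positive half only through the fact that staying in place is always allowed. This keeps the entries $P_x(x)$ and $\psi_{xy}(xy)$ positive and leaves spare mass at the inserted point $m$. The proof is also constructive: whenever equivalence holds, Section~\ref{hold} produces the maps and rates in (\ref{rep}), and hence a monotone coupling of all initial states.

\begin{thebibliography}{9}

\bibitem{DLM} P. Dai Pra, P.-Y. Louis and I. G. Minelli, Realizable monotonicity for continuous-time Markov processes, \emph{Stochastic Process. Appl.} \textbf{120} (2010), 959--982. arXiv:1603.02223.

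\bibitem{FM} J. A. Fill and M. Machida, Stochastic monotonicity and realizable monotonicity, \emph{Ann. Probab.} \textbf{29} (2001), 938--978.

\bibitem{GM} D. Gabrielli and I. G. Minelli, Stochastic monotonicity from an Eulerian viewpoint, arXiv:1403.3855.

\bibitem{KKO} T. Kamae, U. Krengel and G. L. O'Brien, Stochastic inequalities on partially ordered spaces, \emph{Ann. Probab.} \textbf{5} (1977), 899--912.

\bibitem{Ma} M. Machida, A complete characterization of monotonicity equivalence for continuous-time Markov processes, arXiv:2408.10840 (2024).

\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} \textbf{9} (1996), 223--252.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} \textbf{36} (1965), 423--439.

\end{thebibliography}

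\end{document}
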